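\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Mold}{\mathrm{Mold}}
\newcommand{\Grass}{\mathrm{Grass}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Rb}{\overline{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Square-zero extensions and the moduli of subalgebras]
{Square-zero extensions and the moduli of subalgebras of the full matrix ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16E40; Secondary 14B10, 14D22, 16S80.}
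\keywords{Hochschild cohomology, Square-zero extension, Subalgebra, Moduli of molds}

\begin{abstract}
Let $x$ be a point of the scheme $\Mold_{n,d}$ which parametrizes rank $d$ subalgebras of $\M_n$, and let $A \subseteq \M_n(k(x))$ be its subalgebra. Nakamoto and Torii proved that $\Mold_{n,d}$ is smooth over $\Z$ at $x$ when $H^2(A, \M_n(k(x))/A)$ vanishes, and that $H^1(A, \M_n(k(x))/A)$ governs the tangent space and the smoothness of the orbit morphism. We give a short proof of these theorems in their full generality. All three follow from one observation: the lifts of a subalgebra along a small extension of Artin rings are the splittings of a canonical square-zero extension of that subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

A subalgebra of $\M_n(\mathcal{O}_X)$ which is also a subbundle of rank $d$ is called a rank $d$ \emph{mold} of degree $n$ on the scheme $X$. Such molds are classified by a projective scheme $\Mold_{n,d}$ over $\Z$ (Section~\ref{sub:molds}). If $\A$ is a mold on $X$ and $x \in X$ has residue field $k(x)$, we write
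\[
\A(x) \subseteq \M_n(k(x)), \qquad V(x) = \M_n(k(x))/\A(x)
\]
for the fiber of $\A$ and the quotient bimodule. On $X = \Mold_{n,d}$ this notation refers to the universal mold.

The purpose of this article is to simplify the proofs of the main theorems of Nakamoto and Torii \cite[Theorems~1.1--1.3]{NT}. The first one concerns tangent spaces:

\begin{theorem}[{\it cf.} Theorem~\ref{th:tangent}]\label{th:main1}
The relative tangent space at any point $x \in \Mold_{n,d}$ satisfies
\[
\dim_{k(x)} T_{\Mold_{n,d}/\Z,\, x} = \dim_{k(x)} H^1(\A(x), V(x)) + n^2 - \dim_{k(x)} N(\A(x)).
\]
Here $N(\A(x)) = \{ X \in \M_n(k(x)) \mid [X, \A(x)] \subseteq \A(x) \}$.
\end{theorem}

\noindent The second one is a criterion for smoothness:

\begin{theorem}[Theorem~\ref{th:smooth}]\label{th:main2}
The scheme $\Mold_{n,d}$ is smooth over $\Z$ at every point $x$ with $H^2(\A(x), V(x)) = 0$.
\end{theorem}

\noindent We state the third one in the stronger form obtained in \cite[\S3.4]{NT}:

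\begin{theorem}[Corollary~\ref{cor:open}]\label{th:main3}
Let $S$ be a locally noetherian scheme, and let $\A \in \Mold_{n,d}(S)$. The orbit morphism
\[
\phi_{\A} : \PGL_{n,S} \to \Mold_{n,d} \times_{\Z} S, \qquad P \mapsto P^{-1} \A P,
\]
is smooth exactly when $H^1(\A(x), V(x)) = 0$ for all $x \in S$. In that case its image is open.
\end{theorem}

The idea of the proof is as follows. Suppose that we want to lift a mold $A$ from $R/tR$ to an Artin local ring $R$, where $t$ is killed by the maximal ideal. Let $E \subseteq \M_n(R)$ be the inverse image of $A$. Every lift lies between $tE$ and $E$, and the lifts are precisely the splittings of the algebra homomorphism
\[
E/tE \longrightarrow A
\]
(Proposition~\ref{prop:key}). Its kernel has square zero, and is the bimodule $V(x)$ at the closed point. Splittings of such an extension exist if $H^2 = 0$ and are conjugate if $H^1 = 0$, just as in the Wedderburn--Malcev theorem.

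Let us compare this with the original argument, which rests on the same infinitesimal criterion for smoothness. In \cite[\S3.3]{NT}, an obstruction is built from lifts of a basis and of the structure constants. It is then shown by calculation to be a cocycle, to have a class independent of the choices, and to yield a subalgebra when this class vanishes. In \cite[\S3.4]{NT}, a derivation comparing two lifts is constructed and checked separately. Here the associative algebra $E/tE$, which involves no choice, replaces both constructions. The only calculation left with cochains is the classical one in Lemma~\ref{lem:hochschild}, which we include. No result of \cite{NT} is used. The computations of Hochschild cohomology for particular subalgebras in \cite[\S\S4--6]{NT} are not treated here.

The ingredients have well-known precedents. Lemma~\ref{lem:hochschild} is due to Hochschild \cite{Hochschild}. The subquotient $E/tE$ is borrowed from the deformation theory of Quot schemes, where lifts of a submodule are described as splittings of a sequence of modules (see \cite[\S6.4]{FG}). Our point is that for a subalgebra this sequence is a Hochschild extension, and that this fact alone gives the three theorems. Over fields, cohomological criteria for the rigidity of subalgebras go back to Richardson \cite{R67}. For real and complex Lie algebras, the analogue of Theorem~\ref{th:main2} is also due to Richardson \cite{R69}, and Crainic, Sch\"atz and Struchiner \cite{CSS} have given simple proofs of such results by the implicit function theorem. Their method requires equations for the space of subalgebras, the derivative of these equations, and an identity among them on the ambient Grassmannian. None of this is needed below. The analogous lifting problems for group schemes are studied in \cite{SGA3}.

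\bigskip

The article is arranged as follows. Section~\ref{sec:prelim} recalls how Hochschild cohomology controls splittings. Section~\ref{sec:molds} identifies lifts of molds with splittings, and then deduces Theorems~\ref{th:main1}--\ref{th:main3} in this order.

\bigskip

Algebras are associative and unital, and subalgebras and homomorphisms respect the unit. The notation $(R, m, k)$ stands for a commutative local ring with its maximal ideal and residue field. For such a ring, $\PGL_n(R) = \GL_n(R)/R^{\times}$. We write $I_n$ for the identity matrix and $k[\epsilon]$ for the ring of dual numbers.

\section{Preliminaries on square-zero extensions}\label{sec:prelim}

This section contains all that we need about Hochschild cohomology. We fix a commutative ring $R$ and an $R$-algebra $A$ which is free as an $R$-module.

For an $A$-bimodule $V$ over $R$, the groups $H^i(A, V)$ are the cohomology of the complex $C^i(A, V) = \Hom_R(A^{\otimes i}, V)$. In degrees $0$, $1$ and $2$ the differential is
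\begin{align*}
(\delta v)(a) &= av - va, \\
(\delta \theta)(a, b) &= a\theta(b) - \theta(ab) + \theta(a)b, \\
(\delta f)(a, b, c) &= af(b, c) - f(ab, c) + f(a, bc) - f(a, b)c.
\end{align*}
Let $Z^1(A, V)$ be the module of $1$-cocycles, that is, of derivations.

\begin{remark}\label{rem:basechange}
Two changes of the ground ring are visible on the cochains.
\begin{enumerate}
\item If $(R, m, k)$ is local and $mV = 0$, then $C^{\ast}(A, V)$ equals the complex $C^{\ast}(A/mA, V)$ formed over $k$.
\item If $R$ is a field and $A$ is finite-dimensional, then $C^{\ast}(A, V)$, and hence its cohomology, commutes with field extensions.
\end{enumerate}
\end{remark}

\begin{definition}
A \emph{square-zero extension} of $A$ is a surjection of $R$-algebras $\pi : B \to A$ whose kernel $V$ satisfies $V^2 = 0$. The multiplication of $B$ makes $V$ an $A$-bimodule. A \emph{splitting} is an $R$-algebra homomorphism $\sigma : A \to B$ with $\pi\sigma = \mathrm{id}_A$.
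\end{definition}

\begin{lemma}[{\it cf.} \cite{Hochschild}]\label{lem:hochschild}
Let $\pi : B \to A$ be a square-zero extension with kernel $V$.
\begin{enumerate}
\item If $H^2(A, V) = 0$, then $\pi$ has a splitting.
\item If $\sigma$ is one splitting, then the splittings are the maps $\sigma + \theta$ with $\theta \in Z^1(A, V)$. For $v \in V$, we have $(1+v)^{-1} \sigma \, (1+v) = \sigma + \delta v$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $A$ is free, $\pi$ has an $R$-linear section $s$. The other linear sections are the maps $s + \theta$ with $\theta \in C^1(A, V)$. Put $f_s(a, b) = s(a)s(b) - s(ab) \in V$. The associativity of $B$ and the equality $V^2 = 0$ give
\[
(\delta f_s)(a, b, c) = s(a)\bigl(s(b)s(c)\bigr) - \bigl(s(a)s(b)\bigr)s(c) = 0,
\qquad f_{s+\theta} = f_s + \delta\theta .
\]
Thus $f_s$ is a cocycle, and $s + \theta$ is multiplicative if and only if $\delta\theta = -f_s$. A multiplicative section is unital, because it sends $1$ to an idempotent in the group $1 + V$. This proves (1) and the first part of (2). Finally, $(1-v)\sigma(a)(1+v) = \sigma(a) + av - va$.
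\end{proof}

\section{Applications of square-zero extensions to the moduli of molds}\label{sec:molds}

After recalling the geometric setting in Section~\ref{sub:molds}, we describe the lifts of a mold in Section~\ref{sub:lifts}. Each of the remaining subsections derives one of the main theorems from this description.

\subsection{The moduli of molds and small extensions}\label{sub:molds}

Let $\mathcal{U} \subseteq \M_n(\mathcal{O})$ be the tautological subbundle on the Grassmann scheme $\Grass(d, \M_n)$ over $\Z$, and let $\mathcal{Q}$ be the quotient. The unit and the multiplication define maps $\mathcal{O} \to \mathcal{Q}$ and $\mathcal{U} \otimes \mathcal{U} \to \mathcal{Q}$. Their common zero scheme represents the functor of rank $d$ molds. This is the scheme $\Mold_{n,d}$ introduced in \cite{Nakamoto}.

Over a local ring $(R, m, k)$, elements of $\M_n(R)$ whose images in $\M_n(k)$ are linearly independent extend to a basis. Hence a rank $d$ mold over $R$ is a subalgebra spanned by $d$ such elements. It is a direct summand of $\M_n(R)$ as an $R$-module.

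\begin{definition}
A \emph{small extension} is a quotient map $R \to \Rb = R/tR$, where $(R, m, k)$ is an Artin local ring, $0 \neq t \in m$ and $mt = 0$. In particular $t^2 = 0$. We do not assume that $R$ contains a field.
\end{definition}

We use the standard infinitesimal criterion in the following form.

\begin{proposition}[{\cite[Tag~02HX]{Stacks}}]\label{prop:criterion}
Let $Y$ be locally noetherian, let $X \to Y$ be locally of finite type, and let $x \in X$. Consider the commutative squares
\[
\begin{array}{ccc}
\Spec \Rb & \longrightarrow & X \\
\downarrow & & \downarrow \\
\Spec R & \longrightarrow & Y
\end{array}
\]
in which $R \to \Rb$ is a small extension, and the upper arrow sends the closed point to $x$ and induces $k(x) \cong k$. Then $X \to Y$ is smooth at $x$ if and only if every such square admits a morphism $\Spec R \to X$ making both triangles commute.
\end{proposition}

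\subsection{Lifts of a mold}\label{sub:lifts}

Fix a small extension $R \to \Rb = R/tR$ and a rank $d$ mold $A \subseteq \M_n(\Rb)$. A \emph{lift} of $A$ is a rank $d$ mold over $R$ whose image in $\M_n(\Rb)$ is $A$. Put
\[
M = \M_n(R), \qquad A_0 = A/mA \subseteq \M_n(k), \qquad V = \M_n(k)/A_0,
\]
and let $E \subseteq M$ be the inverse image of $A$. It is a subalgebra with $E/tM = A$.

The annihilator of $t$ is $m$, so multiplication by $t$ induces an isomorphism of $M$-bimodules $\M_n(k) \to tM$. It carries $A_0$ onto $tE$, since $A_0$ is the image of $E$ in $\M_n(k)$. Thus $tM/tE \cong V$, and we obtain a square-zero extension
\begin{equation}\label{eq:ext}
0 \longrightarrow V \longrightarrow E/tE \longrightarrow A \longrightarrow 0
\end{equation}
which induces the natural bimodule structure on $V$. Because $t$ kills $E/tE$, this is an extension of algebras over $\Rb$, the ring over which $A$ is free. For a splitting $\sigma$ of \eqref{eq:ext}, let $L_{\sigma} \subseteq E$ be the inverse image of $\sigma(A)$.

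\begin{proposition}\label{prop:key}
The map $\sigma \mapsto L_{\sigma}$ is a bijection from the splittings of \eqref{eq:ext} to the lifts of $A$.
\end{proposition}

\begin{proof}
If $L \subseteq M$ is any submodule with image $A$, then $E = L + tM$. Multiplying by $t$, we get
\begin{equation}\label{eq:tE}
tE = tL \subseteq L .
\end{equation}

Let $\sigma$ be a splitting. Then $L_{\sigma}$ is a subalgebra with image $A$. Take a basis $a_1, \ldots, a_d$ of $A$, and let $e_i \in E$ represent $\sigma(a_i)$. The span of the $e_i$ contains $tE$ by \eqref{eq:tE}, so it equals $L_{\sigma}$. The $e_i$ are linearly independent modulo $m$, and hence $L_{\sigma}$ is a lift.

Conversely, a lift $L$ is a direct summand of $M$, so $L \cap tM = tL = tE$. Therefore $L/tE \to A$ is an isomorphism of algebras. Its inverse is the unique splitting $\sigma$ with $L_{\sigma} = L$.
\end{proof}

\begin{corollary}\label{cor:lifts}
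With the notation above, the following hold.
\begin{enumerate}
\item If $H^2(A_0, V) = 0$, then $A$ has a lift.
\item If $L_{\sigma}$ is a lift, then $\theta \mapsto L_{\sigma+\theta}$ is a bijection from $Z^1(A_0, V)$ to the set of lifts.
\item If $L$ is a lift, then $H^1(A_0, V) = 0$ if and only if every lift has the form $Q^{-1}LQ$ with $Q \in I_n + tM$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $C^{\ast}(A, V) = C^{\ast}(A_0, V)$ by Remark~\ref{rem:basechange}(1). So (1) and (2) follow from Proposition~\ref{prop:key} and Lemma~\ref{lem:hochschild}, applied over $\Rb$. For (3), write $L = L_{\sigma}$. The subgroup $I_n + tM$ of $E^{\times}$ maps onto $1 + V$. If $Q$ maps to $1 + v$, then $Q^{-1}L_{\sigma}Q = L_{\sigma + \delta v}$ by Lemma~\ref{lem:hochschild}(2). Under the bijection in (2), the conjugates in question therefore correspond to the coboundaries.
\end{proof}

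\subsection{Tangent spaces of $\Mold_{n,d}$}

We first take for $R$ the ring of dual numbers.

\begin{theorem}\label{th:tangent}
For $x \in \Mold_{n,d}$, there is a $k(x)$-linear isomorphism
\[
T_{\Mold_{n,d}/\Z,\, x} \cong Z^1(\A(x), V(x)).
\]
This space has dimension $\dim H^1(\A(x), V(x)) + n^2 - \dim N(\A(x))$.
\end{theorem}

\begin{proof}
Put $k = k(x)$, $A_0 = \A(x)$ and $V = V(x)$. The tangent vectors at $x$ are the lifts of $A_0$ along $k[\epsilon] \to k$. Here $E = A_0 + \epsilon \M_n(k)$, and the inclusion of $A_0$ in $E$ gives a splitting $\sigma$. By Corollary~\ref{cor:lifts}(2), the lifts are
\[
L_{\sigma+\theta} = \{ a + \epsilon X \mid a \in A_0,\ X \in \M_n(k),\ X \bmod A_0 = \theta(a) \}
\]
with $\theta \in Z^1(A_0, V)$. The same formula defines the usual linear isomorphism from $\Hom_k(A_0, V)$ to the tangent space of the Grassmann scheme. This proves the first assertion.

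The linear map $X \mapsto \delta(X \bmod A_0)$ sends $\M_n(k)$ onto the space of $1$-coboundaries, and its kernel is $N(A_0)$. So this space has dimension $n^2 - \dim N(A_0)$, which proves the second assertion.
\end{proof}

\subsection{Smoothness of $\Mold_{n,d}$ over $\Z$}

Next we use the existence of lifts.

\begin{theorem}\label{th:smooth}
The scheme $\Mold_{n,d}$ is smooth over $\Z$ at every point $x$ with $H^2(\A(x), V(x)) = 0$.
\end{theorem}

\begin{proof}
For $\Mold_{n,d} \to \Spec \Z$, a square as in Proposition~\ref{prop:criterion} consists of a small extension $R \to \Rb$ with residue field $k(x)$ and a mold $A$ over $\Rb$ with $A_0 = \A(x)$. The required morphism from $\Spec R$ is a lift of $A$. It exists by Corollary~\ref{cor:lifts}(1).
\end{proof}

\subsection{Smoothness of the orbit morphism $\phi_{\A}$}

Finally we use the conjugacy of lifts. Let $S$ be locally noetherian, and let $\A \in \Mold_{n,d}(S)$. The morphism $\phi_{\A}$ is locally of finite type and its target is locally noetherian, so Proposition~\ref{prop:criterion} applies to it.

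\begin{theorem}\label{th:orbit}
Let $x \in S$. The morphism $\phi_{\A}$ is smooth at all points of $\PGL_{n,S}$ above $x$ if and only if $H^1(\A(x), V(x)) = 0$.
\end{theorem}

\begin{proof}
Suppose that $H^1(\A(x), V(x)) = 0$, and consider a square as in Proposition~\ref{prop:criterion} at a point above $x$. It makes $\Spec R$ an $S$-scheme. Let $L$ and $A$ be the pull-backs of $\A$ to $R$ and $\Rb$. The square also gives $\overline{P} \in \PGL_n(\Rb)$ and a lift $L'$ of $\overline{P}^{-1} A \overline{P}$. Choose $P \in \GL_n(R)$ mapping to $\overline{P}$. Then $L$ and $PL'P^{-1}$ are two lifts of $A$. Since $A_0 = \A(x) \otimes_{k(x)} k$, we have $H^1(A_0, V) = 0$ by Remark~\ref{rem:basechange}(2). Corollary~\ref{cor:lifts}(3) yields $Q \in I_n + tM$ with $PL'P^{-1} = Q^{-1}LQ$. Now $QP$ maps to $\overline{P}$ and $(QP)^{-1}L(QP) = L'$, so $QP$ defines the required morphism $\Spec R \to \PGL_{n,S}$.

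Conversely, suppose that $\phi_{\A}$ is smooth at the identity element above $x$. Put $k = k(x)$ and $L = \A(x) \otimes_k k[\epsilon]$, and view $\Spec k[\epsilon]$ as an $S$-scheme through $\Spec k$. Any lift $L'$ of $\A(x)$ to $k[\epsilon]$, together with the identity of $\PGL_n(k)$, forms a square as in Proposition~\ref{prop:criterion}. Hence $L' = Q^{-1}LQ$ for some $Q \in \GL_n(k[\epsilon])$ which is scalar modulo $\epsilon$. After rescaling, $Q \in I_n + \epsilon \M_n(k)$. Corollary~\ref{cor:lifts}(3) now shows that $H^1(\A(x), V(x)) = 0$.
\end{proof}

\begin{corollary}\label{cor:open}
The morphism $\phi_{\A}$ is smooth exactly when $H^1(\A(x), V(x)) = 0$ for all $x \in S$. In that case its image is open in $\Mold_{n,d} \times_{\Z} S$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:orbit} at every point of $S$, and recall that smooth morphisms are open.
\end{proof}

\end{document}
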